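\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{mathptmx}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{{\cal A}}
\newcommand{\FF}{{\cal F}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\te}{\tilde{\mathbb{E}}}
\newcommand{\tp}{\tilde{\mathbb{P}}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Natural}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sbar}{\bar{s}}
\newcommand{\qed}{\hfill$\square$}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the M\'ezard-Parisi ansatz\\ for finite-RSB asymptotic Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko proved that, after a small perturbation of a diluted spin glass Hamiltonian, every asymptotic Gibbs measure with finitely many overlap values has the structure predicted by M\'ezard and Parisi. We give a short proof of this theorem. A first order expansion of the cavity equations produces a linear relation between multi-overlaps, and this relation rules out a minimal counterexample. The argument uses one cavity coordinate and only the one-spin and two-spin terms of the perturbation, so it works under weaker hypotheses than the original one.
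\end{abstract}

\section{Introduction}

The ansatz of M\'ezard and Parisi \cite{Mezard} for diluted spin glasses says that the pure states are the leaves of a tree, and that the magnetizations of different spins are generated along this tree independently of each other. The resulting formula was shown to be an upper bound on the free energy by Franz and Leone \cite{FL} (see also \cite{PT}). Toward the lower bound, Panchenko \cite{Pspins} introduced asymptotic Gibbs measures and derived cavity equations for them. When such a measure satisfies the Ghirlanda-Guerra identities \cite{GG}, the tree is provided by ultrametricity \cite{PUltra}, and the magnetizations have a hierarchical representation by the results of \cite{HEPS, AP}. This representation involves, at each vertex, a random variable shared by all spins, which the ansatz does not allow. After a first result in the $1$-RSB case \cite{1RSB}, Panchenko showed in \cite{rRSB} that, for a slightly perturbed Hamiltonian, the shared variables below the root can be removed whenever the overlap takes finitely many values. This is the theorem that we reprove here.

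The M\'ezard-Parisi formula itself was recently established by Panchenko \cite{MPnew} and by OpenAI \cite{OAI}. The proof in \cite{MPnew} follows the strategy of \cite{rRSB} with a richer perturbation, which makes it possible to insert arbitrary clauses in the cavity equations. With this freedom, the induction on tree shapes in \cite{rRSB} becomes an induction on the number of replicas, and can be made quantitative. The proof in \cite{OAI} works with auxiliary hierarchies in finite systems instead of asymptotic Gibbs measures. Both papers go beyond the finite-RSB case, which we do not.

We simplify the finite-RSB argument by using less of the perturbation, rather than by enlarging it. The main observation is that one need not tell apart all the ways of adding a replica to a given configuration. It is enough to sort them by a single number, the sum of all overlaps, and the two-spin clauses already detect this number. In addition, we test one cavity spin against an ordinary spin, conditionally on the root only. As a result, the induction over the levels of the tree in \cite{rRSB} disappears, together with the decoupling of two cavity spins, the auxiliary cascade and the construction of Gaussian fields by the central limit theorem. The nested induction on tree shapes is replaced by one extremal choice.

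Several ideas are taken from \cite{rRSB}: to transfer a vanishing covariance to the cavity spin, to prescribe the clauses by continuity, and to create a new replica by differentiating in the external field. Lemmas \ref{LemBary} and \ref{LemLaw} below are versions of Lemma 1 and Theorem 6 of that paper, and we include their proofs. We quote without proof only the results that \cite{rRSB} also quotes, namely, the consequences of the Ghirlanda-Guerra identities listed in Section \ref{SecMain} and the invariance property of the Ruelle probability cascades stated in Section \ref{SecCav}.

\section{Main result}\label{SecMain}

We begin with the definitions, which are those of \cite{rRSB}.

\medskip
\noindent
\textbf{Asymptotic Gibbs measures.} Let $H$ be the set of functions in $L^2([0,1],dv)$ with values in $[-1,1]$, and let $G$ be a random probability measure on $H$. We write $\sbar,\sbar^1,\sbar^2,\ldots$ for i.i.d. replicas from $G$, $\la\,\cdot\,\ra$ for the average over them, and $R_{\ell,\ell'}=\sbar^\ell\cdot\sbar^{\ell'}$ for their overlaps, that is, their scalar products in $L^2$. By a \emph{site} we mean either an integer $i\geq 0$ or one of the multi-indices in (\ref{field}) below. The sites $I$ carry i.i.d. uniform random variables $v_I$ on $[0,1]$, and $\sbar_I=\sbar(v_I)$. Given all of these, the spins $\sigma_i^\ell\in\{-1,+1\}$ are independent with the means $\sbar^\ell(v_i)$.

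\medskip
\noindent
\textbf{The Ghirlanda-Guerra identities.} These identities require that
\begin{equation}
\e\bigl\la f\,\psi(R_{1,n+1})\bigr\ra
=\frac1n\,\e\la f\ra\,\e\bigl\la\psi(R_{1,2})\bigr\ra
+\frac1n\sum_{\ell=2}^n\e\bigl\la f\,\psi(R_{1,\ell})\bigr\ra
\label{GG}
\end{equation}
for all $n\geq 2$, all bounded measurable $\psi$ and all bounded measurable functions $f$ of the spins $(\sigma_i^\ell)_{i\geq 1,\ell\leq n}$.

\medskip
\noindent
\textbf{The cavity equations.} A diluted model, such as $K$-spin or $K$-sat, is specified by a connectivity $\lambda>0$ and a random clause $\theta:\{-1,+1\}^K\to\Reals$. The perturbation of \cite{rRSB} consists of the clauses
$$
\theta^d(\sigma_1,\ldots,\sigma_d)=g^d\prod_{j\leq d}\frac{1+\sigma_j}{2},\qquad d\geq 1,
$$
where $g^d$ is Gaussian with $\e(g^d)^2\leq 2^{-d}\epsilon^{\rm pert}$ for a fixed $\epsilon^{\rm pert}>0$. In \cite{rRSB} all these Gaussians are nondegenerate. We need this only for $g^1$ and $g^2$, and the others may vanish. Each clause is extended to arguments in $[-1,1]$ so that its exponential is affine in each argument. For $\eps=\pm1$, the cavity field is
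\begin{equation}
A(\eps)=\sum_{k\leq\pi(\lambda K)}\theta_k(\sbar_{1,k},\ldots,\sbar_{K-1,k},\eps)
+\theta^1(\eps)
+\sum_{d\geq2}\sum_{k\leq\pi(d)}\theta_k^d(\sbar_{1,d,k},\ldots,\sbar_{d-1,d,k},\eps).
\label{field}
\end{equation}
Here $\theta_k$ and $\theta_k^d$ are copies of $\theta$ and $\theta^d$, and each $\pi(c)$ is a Poisson random variable with the mean $c$. The clauses and the Poisson variables are independent of each other and of everything else, and we call them the \emph{disorder}. Since $|\theta^d|\leq|g^d|$ and $\sum_d d\,\e|g^d|<\infty$, for almost every disorder the series converges uniformly and the field is bounded. Let
$$
A=\log\frac{e^{A(1)}+e^{A(-1)}}{2},\qquad
\xi=\tanh\frac{A(1)-A(-1)}{2},
$$
and set $\hat s_1=\xi$ and $\hat s_i=\sbar_i$ for $i\neq1$. We will assume that
\begin{equation}
\e\prod_{\ell\leq k}\Bigl\la\prod_{i\in J_\ell}\sbar_i\Bigr\ra
=\e\prod_{\ell\leq k}\frac{\bigl\la e^A\prod_{i\in J_\ell}\hat s_i\bigr\ra}{\la e^A\ra}
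\label{SC}
\end{equation}
for all $k\geq1$ and all finite sets $J_1,\ldots,J_k$ of nonnegative integers. These are the cavity equations of \cite{rRSB} in the special case of one cavity coordinate.

\medskip
\noindent
\textbf{The tree and the cascades.} Let $\A=\{*\}\cup\Natural\cup\ldots\cup\Natural^r$ be the tree with the root $*$ in which a vertex $\beta$ of depth $|\beta|<r$ has the children $\beta n$, $n\in\Natural$. We denote by $\beta^-$ the parent of $\beta$ and by $p(\beta)$ the path from $*$ to $\beta$, with both ends included. We write $\eta\preceq\beta$ if $\eta\in p(\beta)$, and $\eta\prec\beta$ if also $\eta\neq\beta$. The depth of the last common vertex of $p(\alpha)$ and $p(\beta)$ is denoted by $\alpha\wedge\beta$. Given
\begin{equation}
0=\zeta_{-1}<\zeta_0<\ldots<\zeta_{r-1}<\zeta_r=1,
\label{zetas}
\end{equation}
assign to the children of each $\beta\in\A\setminus\Natural^r$, in decreasing order, the points of an independent Poisson process on $(0,\infty)$ with the intensity $\zeta_{|\beta|}x^{-1-\zeta_{|\beta|}}dx$. The Ruelle probability cascade \cite{Ruelle} is the probability vector $(w_\alpha)_{\alpha\in\Natural^r}$ proportional to the products of these points along the paths.

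\medskip
\noindent
\textbf{Consequences of the Ghirlanda-Guerra identities.} Suppose that (\ref{GG}) holds and that $R_{1,2}$ takes exactly $r+1$ values $q_0<\ldots<q_r$, where $r\geq1$. Let $\zeta_p=\e G^{\otimes2}(R_{1,2}\leq q_p)$. Then the following is known.
\begin{enumerate}
\item[(i)] (\cite{PUltra}, \cite[Chapter 2]{SKmodel}) The measure $G$ is carried by atoms $(\sbar_\alpha)_{\alpha\in\Natural^r}$, called pure states, such that $\sbar_\alpha\cdot\sbar_{\alpha'}=q_{\alpha\wedge\alpha'}$. They are labelled so that the children of every vertex come in the decreasing order of their total weight. The weights $V_\alpha=G(\{\sbar_\alpha\})$ have the law of the cascade $(w_\alpha)$ sorted in the same way.

\item[(ii)] (\cite[Theorem 1 and Corollary 1]{HEPS}, \cite{AP}) The array $(\sbar_\alpha(v_I))_{I,\alpha}$ is independent of $(V_\alpha)$. For some measurable $h:[0,1]^{2(r+1)}\to[-1,1]$, it has the law of the array
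\begin{equation}
s_I^\alpha=h\bigl((\omega_\beta)_{\beta\in p(\alpha)},(\omega_\beta^I)_{\beta\in p(\alpha)}\bigr),
\label{rep}
\end{equation}
where all $\omega_\beta$ and $\omega_\beta^I$ are i.i.d. uniform on $[0,1]$.
\end{enumerate}
We will prove the following result, which contains Theorem 2 of \cite{rRSB}.

\begin{theorem}\label{ThMain}
Suppose that $G$ satisfies (\ref{GG}) and (\ref{SC}) and that the overlap takes $r+1$ values. Then, for some measurable $h':[0,1]^{r+2}\to[-1,1]$,
$$
\bigl(\sbar_\alpha(v_i)\bigr)_{i\geq1,\alpha\in\Natural^r}
\stackrel{d}{=}
\Bigl(h'\bigl(\omega_*,(\omega_\beta^i)_{\beta\in p(\alpha)}\bigr)\Bigr)_{i\geq1,\alpha\in\Natural^r}.
$$
\end{theorem}

\section{Plan of the proof}\label{SecPlan}

From now on we work with the arrays $s_I=(s_I^\alpha)_{\alpha\in\Natural^r}$ in (\ref{rep}), taking the uniform variables, the weights and the disorder to be independent. We call $\omega=(\omega_\beta)_{\beta\in\A}$ the \emph{shared variables}, $\omega_\beta^I$ the \emph{site variables}, and $z_\beta=(\omega_\beta,(\omega_\beta^I)_I)$ the \emph{mark} of the vertex $\beta$. By (i), (ii) and the law of large numbers over the sites,
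\begin{equation}
\e\bigl(s_i^\alpha s_i^{\alpha'}\,\big|\,\omega\bigr)=q_{\alpha\wedge\alpha'}\quad\mbox{almost surely}.
\label{overlap}
\end{equation}
Two kinds of averages will be used.
\begin{itemize}
\item $\e_\beta$ is the conditional expectation given the $\sigma$-algebra $\FF_\beta$ generated by the disorder and the marks on $p(\beta)$. In particular, $\e_*$ integrates all the marks below the root.
\item $\e'$ integrates only the site variables below the root, that is, all $\omega_\beta^I$ with $\beta\neq*$. Different sites are independent under $\e'$.
\end{itemize}

A \emph{configuration} is a nonempty finite list $C=(\alpha_1,\ldots,\alpha_k)$ of leaves, possibly with repetitions. For an array $x=(x^\alpha)_{\alpha\in\Natural^r}$, let $\Pi_C(x)=\prod_{\ell\leq k}(1+x^{\alpha_\ell})$, and define
$$
\Delta_i(C)=\e'\,\Pi_C(s_i)-\e_*\Pi_C(s_i).
$$
This is a function of $(\omega,\omega_*^i)$, and the function is the same for all $i$. Adapting a term from \cite{rRSB}, we call $C$ \emph{good} if $\Delta_i(C)=0$ almost surely. Our goal is the following.

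\begin{theorem}\label{ThGood}
Every configuration is good.
\end{theorem}

\noindent
\textbf{Proof of Theorem \ref{ThMain}, given Theorem \ref{ThGood}.} Integrating $\Delta_i(C)=0$ in $\omega_*^i$ gives
$$
\e\bigl(\Pi_C(s_i)\,\big|\,\omega\bigr)=\e\bigl(\Pi_C(s_i)\,\big|\,\omega_*\bigr).
$$
As $C$ varies, these are all the joint moments of the bounded array $1+s_i$. Hence, given $\omega$, the arrays $s_i$ are i.i.d. and their common law is the conditional law of $s_1$ given $\omega_*$. The same joint law is obtained if, in (\ref{rep}), each site $i$ uses its own independent copies $\bar\omega_\beta^i$ in place of $\omega_\beta$ for $\beta\neq*$. It remains to generate each pair $(\bar\omega_\beta^i,\omega_\beta^i)$ from one uniform random variable.
\qed

\medskip
\noindent
This passage from moments to the representation is standard (see \cite{HEPS, MPnew}). To show that a function does not depend on some of its variables, we will twice use the following fact.

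\begin{lemma}\label{LemHilbert}
Let $U,U'$ be i.i.d. random vectors in a separable Hilbert space such that $U\cdot U'=c$ almost surely, for a constant $c$. Then $U$ is almost surely constant and $\|U\|^2=c$.
\end{lemma}
\textbf{Proof.} By continuity, $x\cdot y=c$ for all $x,y$ in the support of the law of $U$, including $x=y$. Therefore, $\|x-y\|^2=0$ for all such $x,y$.
\qed

\begin{lemma}\label{LemBary}
Let $\beta\preceq\alpha\in\Natural^r$. The average of $s_i^\alpha$ in the site variables $(\omega_\eta^i)_{\beta\prec\eta\preceq\alpha}$ alone is almost surely equal to $s_i^\beta:=\e_\beta s_i^\alpha$.
\end{lemma}
\textbf{Proof.} We may assume that $\beta\neq\alpha$. Fix $(\omega_\eta)_{\eta\preceq\beta}$ and view the average as an $L^2$ function of $(\omega_\eta^i)_{\eta\preceq\beta}$. It is then a random vector $U$ determined by $(\omega_\eta)_{\beta\prec\eta\preceq\alpha}$. A leaf $\alpha'$ whose path separates from $p(\alpha)$ at $\beta$ gives an independent copy $U'$. By (\ref{overlap}), for almost all values of the fixed variables, $U\cdot U'=q_{|\beta|}$ almost surely. By Lemma \ref{LemHilbert}, $U$ is equal to its mean, which is $s_i^\beta$.
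\qed

\medskip
\noindent
Notice that $s_i^\beta$ does not depend on the choice of the leaf $\alpha\succeq\beta$. For $\beta=*$, the lemma says that every configuration with one entry is good.

To pass to longer configurations, given $C=(\alpha_1,\ldots,\alpha_k)$, let
$$
T(C)=\bigcup_{\ell\leq k}p(\alpha_\ell),\qquad
Q(C)=\sum_{\ell<\ell'}q_{\alpha_\ell\wedge\alpha_{\ell'}}.
$$
For each $\beta\in T(C)$, choose any leaf $\gamma_\beta$ that branches off $T(C)$ at $\beta$, in the sense that
\begin{equation}
p(\gamma_\beta)\cap T(C)=p(\beta),
\label{branch}
\end{equation}
and let $C_\beta=(\alpha_1,\ldots,\alpha_k,\gamma_\beta)$. When $\beta$ is a leaf, this means that $\gamma_\beta=\beta$. Let $d_\beta$ be the number of children of $\beta$ in $T(C)$ or, when $\beta$ is a leaf, its multiplicity in $C$. Since $d_\beta\geq1$, (\ref{zetas}) implies that
\begin{equation}
b_\beta:=d_\beta\,\zeta_{|\beta|}-\zeta_{|\beta|-1}>0.
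\label{bs}
\end{equation}
All that we need from the cavity equations is the following relation.

\begin{theorem}\label{ThStep}
If $C$ is good then, for every $c\in\Reals$,
\begin{equation}
\sum_{\beta\in T(C):\ Q(C_\beta)=c}b_\beta\,\Delta_i(C_\beta)=0\quad\mbox{almost surely}.
\label{relation}
\end{equation}
\end{theorem}
We prove it in Sections \ref{SecCav} and \ref{SecStep}, and deduce Theorem \ref{ThGood} in Section \ref{SecInd}.

\section{Cavity equations and reweighted cascades}\label{SecCav}

Let $A^\alpha(\eps)$, $A^\alpha$, $\xi^\alpha$ and $\hat s_i^\alpha$ be defined as in Section \ref{SecMain} with $s_I^\alpha$ in place of $\sbar_I$. From now on, $\xi$ denotes the array $(\xi^\alpha)_{\alpha\in\Natural^r}$. The right hand side of (\ref{SC}) is an average with respect to the weights $\tilde V_\alpha$ proportional to $V_\alpha\exp A^\alpha$. To describe this reweighting, set $X_\alpha=A^\alpha$ at the leaves and define
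\begin{equation}
X_\beta=\frac{1}{\zeta_{|\beta|}}\log\e_\beta\exp\bigl(\zeta_{|\beta|}X_{\beta1}\bigr)\ \ (|\beta|<r),\qquad
W_\beta=\exp\bigl(\zeta_{|\beta|-1}(X_\beta-X_{\beta^-})\bigr)\ \ (\beta\neq*).
\label{XW}
\end{equation}
Then $\e_{\beta^-}W_\beta=1$. Let $\tp$ be the law of the disorder and the marks that agrees with $\p$ on $\FF_*$ and generates the other marks from the root down: given the previous levels, the marks $z_\beta$ on the next level are independent and have densities $W_\beta$ with respect to their original law. Thus, for any configuration $D$ and any bounded function $Z$ of the disorder and the marks on $T(D)$,
\begin{equation}
\te(Z\,|\,\FF_*)=\e_*(W_DZ),\quad\mbox{where}\quad W_D=\prod_{\beta\in T(D)\setminus\{*\}}W_\beta.
\label{density}
\end{equation}

\medskip
\noindent
\textbf{Invariance property of the cascades} (\cite[Theorem 4.4]{SKmodel}; see also \cite{Bolthausen, PT2}). \emph{Suppose that the marks $(z_\beta)_{\beta\neq*}$ are i.i.d. and independent of the cascade $(w_\alpha)$, and that $X_\alpha$ is a fixed bounded measurable function of the marks on the path to the leaf $\alpha$. Let $(\tilde w_\alpha)$ be the probability vector proportional to $(w_\alpha\exp X_\alpha)$. Then there is a random automorphism $\rho$ of the rooted tree $\A$ such that $(\tilde w_{\rho(\alpha)})$ and $(z_{\rho(\beta)})$ are independent, the first array has the law of $(w_\alpha)$, and the second has the law generated as above by the densities (\ref{XW}).}

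\medskip
For $C=(\alpha_1,\ldots,\alpha_k)$, write $V_C=\prod_\ell V_{\alpha_\ell}$ and $\tilde V_C=\prod_\ell\tilde V_{\alpha_\ell}$. Write $C'\sim C$ if the two configurations have the same matrix $(\alpha_\ell\wedge\alpha_{\ell'})$. Let $f(C)$ denote a fixed bounded function of the disorder and of the marks along the $k$ paths $p(\alpha_\ell)$. Then
\begin{equation}
\e\sum_{C'\sim C}V_{C'}f(C')=\kappa\,\e f(C),\qquad
\e\sum_{C'\sim C}\tilde V_{C'}f(C')=\kappa\,\te f(C),
\label{tilt}
\end{equation}
where $\kappa=\e\sum_{C'\sim C}V_{C'}>0$. Indeed, $\e f(C')$ and $\te f(C')$ are constant over $C'\sim C$, so the first equation holds by independence. The second follows in the same way from the invariance property, applied conditionally on $\FF_*$, because the sums do not change when the weights and the marks are relabelled by a common automorphism. For this reason it also does not matter that $(V_\alpha)$ is sorted: undoing the sorting leaves the marks i.i.d. and independent of the weights.

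\begin{lemma}\label{LemLaw}
The law of the pair of arrays $(\xi,s_0)$ under $\tp$ is equal to the law of $(s_1,s_0)$ under $\p$.
\end{lemma}
\textbf{Proof.} By (i) and (ii), the equation (\ref{SC}) reads
$$
\e\sum_CV_C\prod_{\ell\leq k}\prod_{i\in J_\ell}s_i^{\alpha_\ell}
=\e\sum_C\tilde V_C\prod_{\ell\leq k}\prod_{i\in J_\ell}\hat s_i^{\alpha_\ell},
$$
where the sums are over all $C=(\alpha_1,\ldots,\alpha_k)$. Start with any sets $J_\ell\subseteq\{0,1\}$. If we add an unused site $i\geq2$ to two of them, $J_\ell$ and $J_{\ell'}$, and integrate its site variables then, by (\ref{overlap}), each term on both sides is multiplied by $q_{\alpha_\ell\wedge\alpha_{\ell'}}$. Repeating this and taking linear combinations, we can insert any polynomial in the overlaps. Since $q_0,\ldots,q_r$ are distinct, we can in this way restrict both sums to one equivalence class of $\sim$. Now (\ref{tilt}) gives, for every $C$,
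$$
\e\prod_{\ell\leq k}\prod_{i\in J_\ell}s_i^{\alpha_\ell}
=\te\prod_{\ell\leq k}\prod_{i\in J_\ell}\hat s_i^{\alpha_\ell}.
$$
Leaves may be repeated in $C$, so all joint moments of the two bounded pairs agree.
\qed

\begin{lemma}\label{LemCov}
Let $C$ be good, let $D$ be a configuration containing $C$, and let $F$ be a polynomial in $(s_0^\alpha)_{\alpha\in D}$. Then, almost surely,
\begin{equation}
\e_*\bigl(W_D\,\Pi_C(\xi)\,F\bigr)=\e_*\bigl(W_D\,\Pi_C(\xi)\bigr)\,\e_*\bigl(W_DF\bigr).
\label{cov}
\end{equation}
\end{lemma}
\textbf{Proof.} The sites $0$ and $1$ are independent under $\e'$ and $C$ is good, so
$$
\e_*\bigl(\Pi_C(s_1)F\bigr)=\e_*\bigl(\e'\Pi_C(s_1)\,\e'F\bigr)=\e_*\Pi_C(s_1)\,\e_*F.
$$
In other words, the conditional covariance of $\Pi_C(s_1)$ and $F$ given $\FF_*$ vanishes under $\p$. By (\ref{density}), we have to show the same for $\Pi_C(\xi)$ and $F$ under $\tp$.

Under both laws, given $\FF_*$, the marked subtrees growing from the children of the root are i.i.d. Let $L$ be the largest first coordinate of a leaf in $D$. Shifting the first coordinates of all leaves by $0,L,2L,\ldots$ produces conditionally i.i.d. copies of our two random variables, and their empirical covariance converges almost surely to the conditional covariance. This expresses the two conditional covariances as the same measurable function of $(s_1,s_0)$ and of $(\xi,s_0)$, respectively. By Lemma \ref{LemLaw}, the second one vanishes $\tp$-almost surely. It is $\FF_*$-measurable, so it also vanishes $\p$-almost surely.
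\qed

\section{Adding one replica}\label{SecStep}

In this section we prove Theorem \ref{ThStep}. Fix a good $C=(\alpha_1,\ldots,\alpha_k)$ and $c\in\Reals$, and denote the left hand side of (\ref{relation}) by $\Psi_i$. We will use (\ref{cov}) with $D$ consisting of $C$ and all the leaves $\gamma_\beta$, and with
$$
F=\sum_{\beta\in T(C):\ Q(C_\beta)=c}b_\beta\,\Pi_{C_\beta}(s_0).
$$
Since $\e_*W_D=1$, we may replace $F$ in (\ref{cov}) by $F-\e_*F$. The site $0$ does not appear in $W_D$ or $\xi$, and $\e'F-\e_*F=\Psi_0$. Therefore, almost surely,
\begin{equation}
\e_*\Bigl(\Psi_0\,\e'\bigl(W_D\Pi_C(\xi)\bigr)\Bigr)
=\e_*\bigl(W_D\Pi_C(\xi)\bigr)\,\e_*\bigl(\Psi_0\,\e'W_D\bigr).
\label{cov2}
\end{equation}

\medskip
\noindent
\textbf{Step 1. Choice of the disorder.} Take $m\geq1$ and consider a field (\ref{field}) that contains only $\theta^1$ and $m$ two-spin clauses, with arbitrary nonrandom coefficients $g^1,g_1^2,\ldots,g_m^2$. We claim that (\ref{cov2}) holds for this field, for almost all $z_*$.

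For any $\delta\in(0,1)$, the random field is uniformly within $\delta$ of the chosen one with positive probability over the disorder. Indeed, for large $d_0$ the event $\sum_{d>d_0}\sum_{k\leq\pi(d)}|g_k^d|<\delta/2$ has positive probability. So does the independent event that $\pi(2)=m$, $\pi(\lambda K)=\pi(3)=\ldots=\pi(d_0)=0$ and the $m+1$ Gaussian coefficients are close enough to the chosen values. By Fubini's theorem, (\ref{cov2}) holds for almost all $z_*$ for some disorder whose field is within $\delta$ of the chosen one. A uniform change of the field by at most $\delta$ changes each $\xi^\alpha$ and each $X_\beta$ by at most $\delta$, and so changes $W_D$ by a factor $e^{O(\delta)}$. Both sides of (\ref{cov2}) then change by $O(\delta)$, and letting $\delta\downarrow0$ proves the claim.

The only sites left are the site $0$ and the $m$ sites in the two-spin clauses, which we rename $1,\ldots,m$. A two-spin clause with the coefficient $g$ satisfies
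$$
\exp\theta^2(x,-1)=1,\qquad \exp\theta^2(x,1)=\frac{1+e^g}{2}\Bigl(1+x\tanh\frac g2\Bigr).
$$
Hence, for any $u>0$ and $t_1,\ldots,t_m\in(-1,1)$, we can choose the coefficients so that
$$
e^{A^\alpha(-1)}=1,\qquad e^{A^\alpha(1)}=uY^\alpha,\quad\mbox{where}\quad
Y^\beta=\prod_{j\leq m}(1+t_js_j^\beta)\ \mbox{ for }\beta\in\A.
$$
Adding the constant $\log2$ to all $X_\beta$ does not affect the densities, so we may take
\begin{equation}
X_\alpha=\log(1+uY^\alpha),\qquad 1+\xi^\alpha=2uY^\alpha e^{-X_\alpha}\qquad(\alpha\in\Natural^r).
\label{leaf}
\end{equation}

\medskip
\noindent
\textbf{Step 2. Expansion in $u$.} Lemma \ref{LemBary}, applied to each of the $m$ sites, gives the following martingale property.
\begin{enumerate}
\item[(Y)] For any vertices $\beta\preceq\gamma$, the average of $Y^\gamma$ in the site variables at the vertices $\eta$ with $\beta\prec\eta\preceq\gamma$ is equal to $Y^\beta$. In particular, $\e_\beta Y^\gamma=Y^\beta$.
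\end{enumerate}
Let $u\downarrow0$. All the error terms below are bounded by nonrandom constants times the indicated power of $u$. Starting from (\ref{leaf}), the recursion (\ref{XW}) gives
\begin{equation}
X_\beta=uY^\beta+O(u^2),\qquad
W_\beta=1+u\,\zeta_{|\beta|-1}\bigl(Y^\beta-Y^{\beta^-}\bigr)+O(u^2).
\label{first}
\end{equation}
By (Y), the linear term of $W_\beta$ vanishes when we integrate the site variables at $\beta$. Thus $\e'W_D=1+O(u^2)$. Since $\e_*\Psi_0=0$ and $\Pi_C(\xi)=O(u^k)$, the right hand side of (\ref{cov2}) is $O(u^{k+2})$.

For the left hand side, we collect the coefficient of each $X_\beta$ in the product $W_C$ and use the definition (\ref{bs}) to write
$$
W_C=\exp\Bigl(\sum_{\ell\leq k}X_{\alpha_\ell}-\sum_{\beta\in T(C)}b_\beta X_\beta\Bigr).
$$
(This form of the density and its first variation are also used in \cite[Section 3]{OAI}.) With the notation $Y^C=\prod_{\ell\leq k}Y^{\alpha_\ell}$, the equations (\ref{leaf}) and (\ref{first}) imply that
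$$
(2u)^{-k}\,W_C\Pi_C(\xi)=Y^C\exp\Bigl(-\sum_{\beta\in T(C)}b_\beta X_\beta\Bigr)
=Y^C-u\sum_{\beta\in T(C)}b_\beta Y^CY^\beta+O(u^2).
$$
Let us multiply this by the remaining factors $W_\beta$, $\beta\in T(D)\setminus T(C)$, and apply $\e'$. The linear terms of these factors contribute nothing at the order $u$, by (Y), because $Y^C$ does not involve any variables outside $T(C)$. For the same reason, (Y) and (\ref{branch}) give $\e'(Y^CY^\beta)=\e'(Y^CY^{\gamma_\beta})=\e'Y^{C_\beta}$ for $\beta\in T(C)$. Therefore, (\ref{cov2}) divided by $(2u)^k$ becomes
$$
\e_*\bigl(\Psi_0\,\e'Y^C\bigr)-u\sum_{\beta\in T(C)}b_\beta\,\e_*\bigl(\Psi_0\,\e'Y^{C_\beta}\bigr)=O(u^2).
$$
Letting $u\downarrow0$ along a sequence, we see that both coefficients on the left vanish. Since the sites are independent under $\e'$, the vanishing of the second one means that, almost surely,
\begin{equation}
\sum_{\beta\in T(C)}b_\beta\,\e_*\Bigl(\Psi_0\prod_{j\leq m}\e'\,\Pi_{C_\beta}(t_js_j)\Bigr)=0.
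\label{poly}
\end{equation}

\medskip
\noindent
\textbf{Step 3. The sum of overlaps.} The left hand side of (\ref{poly}) is a polynomial in $t_1,\ldots,t_m$. Almost surely it vanishes at all rational points of $(-1,1)^m$, and hence identically. Set $t_1=1$, take the coefficient of $t_2^2\cdots t_m^2$, and integrate in $\omega_*^2,\ldots,\omega_*^m$. The coefficient of $t_j^2$ in $\Pi_{C_\beta}(t_js_j)$ is the sum of $s_j^\alpha s_j^{\alpha'}$ over all pairs of entries of $C_\beta$, so, by (\ref{overlap}), each factor with $j\geq2$ turns into the constant $Q(C_\beta)$. Since $\e_*\Psi_0=0$, the factor with $j=1$ can be replaced by $\Delta_1(C_\beta)$. We get that, for all $m\geq1$,
$$
\sum_{\beta\in T(C)}b_\beta\,Q(C_\beta)^{m-1}\,\e_*\bigl(\Psi_0\,\Delta_1(C_\beta)\bigr)=0.
$$
By linearity, the power of $Q(C_\beta)$ can be replaced by any polynomial in it and, since $T(C)$ is finite, by the indicator of $Q(C_\beta)=c$. This shows that
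$$
\e_*(\Psi_0\Psi_1)=0\quad\mbox{almost surely}.
$$
Finally, fix $\omega_*$ and view $\Psi_0$ and $\Psi_1$ as $L^2$ functions of $(\omega_\beta)_{\beta\neq*}$. They are i.i.d. random vectors, determined by $\omega_*^0$ and $\omega_*^1$, and their scalar product is $\e_*(\Psi_0\Psi_1)$. By Lemma \ref{LemHilbert} they are equal to zero, which proves Theorem \ref{ThStep}.
\qed

\section{The induction argument}\label{SecInd}

Several extensions $C_\beta$ can have the same sum of overlaps, so the relation (\ref{relation}) does not isolate them one by one. It does isolate a suitably chosen minimal counterexample.

\medskip
\noindent
\textbf{Proof of Theorem \ref{ThGood}.} Given a configuration $B$ and one of its entries $\gamma$, define the \emph{profile} of $(B,\gamma)$ to be the vector $(n_0,\ldots,n_r)$, where $n_j$ is the number of entries $\alpha$ of $B$, counted with multiplicity, such that $\alpha\wedge\gamma\geq j$. In particular, $n_0$ is the length of $B$.

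Suppose that the theorem fails. Among the pairs $(B,\gamma)$ such that $B$ is not good, choose one whose profile is the smallest in the lexicographic order. By Lemma \ref{LemBary}, $B$ has at least two entries. Deleting the entry $\gamma$ leaves a shorter configuration $C$, which is good by minimality. Let $\beta$ be the last vertex of $p(\gamma)$ in $T(C)$. We can take $\gamma_\beta=\gamma$, so that $B=C_\beta$ up to the order of the entries. By (\ref{branch}),
\begin{equation}
\gamma_\eta\wedge\alpha=\eta\wedge\alpha\quad\mbox{for all }\eta\in T(C)\mbox{ and }\alpha\in C.
\label{meet}
\end{equation}
Consider any vertex $\eta\in T(C)$ other than $\beta$. There are two cases.

\smallskip
\noindent
\emph{Case 1: one of $\eta,\beta$ is an ancestor of the other.} If $\eta\prec\beta$ then $\eta\wedge\alpha\leq\beta\wedge\alpha$ for all $\alpha\in C$. The inequality is strict when $\alpha\succeq\beta$, and $C$ has such an entry because $\beta\in T(C)$. Since $q_0<\ldots<q_r$, (\ref{meet}) implies that $Q(C_\eta)<Q(B)$. In the same way, $\beta\prec\eta$ implies that $Q(C_\eta)>Q(B)$.

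\smallskip
\noindent
\emph{Case 2: neither is an ancestor of the other.} Then $p:=\eta\wedge\beta<|\beta|$. Take an entry $\alpha\succeq\beta$ of $C$ and compare the profiles of $(C_\eta,\alpha)$ and $(B,\gamma)$. The paths to $\alpha$ and $\gamma$ agree down to the depth $p+1$, so the entries of $C$ contribute equally to $n_0,\ldots,n_{p+1}$ in the two profiles. The additional entry $\gamma$ of $B$ is counted in all these coordinates. The additional entry $\gamma_\eta$ of $C_\eta$ is counted only in $n_0,\ldots,n_p$, because $\gamma_\eta\wedge\alpha=\eta\wedge\alpha=p$. Thus $(C_\eta,\alpha)$ has a smaller profile, and $C_\eta$ is good.

\smallskip
Now apply Theorem \ref{ThStep} to $C$ with $c=Q(B)$. The vertices in Case 1 do not appear in the sum (\ref{relation}), and the vertices in Case 2 contribute zero. What remains is $b_\beta\Delta_i(B)=0$. Since $b_\beta>0$, the configuration $B$ is good. This contradiction proves Theorem \ref{ThGood} and, with it, Theorem \ref{ThMain}.
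\qed

\begin{thebibliography}{99}

\bibitem{AP} Austin, T., Panchenko, D.: A hierarchical version of the de Finetti and Aldous-Hoover representations. Probab. Theory Related Fields \textbf{159}, 809--823 (2014)

\bibitem{Bolthausen} Bolthausen, E., Sznitman, A.-S.: On Ruelle's probability cascades and an abstract cavity method. Comm. Math. Phys. \textbf{197}, no. 2, 247--276 (1998)

\bibitem{FL} Franz, S., Leone, M.: Replica bounds for optimization problems and diluted spin systems. J. Statist. Phys. \textbf{111}, no. 3-4, 535--564 (2003)

\bibitem{GG} Ghirlanda, S., Guerra, F.: General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. J. Phys. A \textbf{31}, no. 46, 9149--9155 (1998)

\bibitem{Mezard} M\'ezard, M., Parisi, G.: The Bethe lattice spin glass revisited. Eur. Phys. J. B \textbf{20}, no. 2, 217--233 (2001)

\bibitem{OAI} OpenAI: The M\'ezard-Parisi formula for diluted spin glasses. Preprint, September 23, 2026, github.com/openai/math

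\bibitem{PUltra} Panchenko, D.: The Parisi ultrametricity conjecture. Ann. of Math. (2) \textbf{177}, no. 1, 383--393 (2013)

\bibitem{SKmodel} Panchenko, D.: The Sherrington-Kirkpatrick Model. Springer Monographs in Mathematics. Springer, New York (2013)

\bibitem{Pspins} Panchenko, D.: Spin glass models from the point of view of spin distributions. Ann. Probab. \textbf{41}, no. 3A, 1315--1361 (2013)

\bibitem{1RSB} Panchenko, D.: Structure of $1$-RSB asymptotic Gibbs measures in the diluted $p$-spin models. J. Statist. Phys. \textbf{155}, no. 1, 1--22 (2014)

\bibitem{HEPS} Panchenko, D.: Hierarchical exchangeability of pure states in mean field spin glass models. Probab. Theory Related Fields \textbf{161}, 619--650 (2015), arXiv:1307.2207

\bibitem{rRSB} Panchenko, D.: Structure of finite-RSB asymptotic Gibbs measures in the diluted spin glass models. J. Statist. Phys. \textbf{162}, 1--42 (2016). Statement numbers refer to arXiv:1406.4702

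\bibitem{MPnew} Panchenko, D.: The M\'ezard-Parisi formula. Preprint, arXiv:2610.39545 (2026)

\bibitem{PT} Panchenko, D., Talagrand, M.: Bounds for diluted mean-fields spin glass models. Probab. Theory Related Fields \textbf{130}, no. 3, 319--336 (2004)

\bibitem{PT2} Panchenko, D., Talagrand, M.: On one property of Derrida-Ruelle cascades. C. R. Math. Acad. Sci. Paris \textbf{345}, no. 11, 653--656 (2007)

\bibitem{Ruelle} Ruelle, D.: A mathematical reformulation of Derrida's REM and GREM. Comm. Math. Phys. \textbf{108}, no. 2, 225--239 (1987)

\end{thebibliography}
\end{document}
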